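\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{fct*}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Banach spaces with quantifier elimination and Lebesgue spaces}
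\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fra\"iss\'e Banach spaces, quantifier elimination, stability, $\aleph_0$-categorical structures, amenable groups}
\subjclass[2020]{03C66, 46B04, 22F50}

\begin{abstract}
  The known examples of Fra\"iss\'e Banach spaces, that is, of $\aleph_0$-categorical Banach spaces with quantifier elimination, are the Gurarij space and the spaces $L^p[0,1]$ for $p \neq 4,6,8,\ldots$.
  Ferenczi, L\'opez-Abad, Mbombo and Todorcevic asked whether there are others.

  We settle this question in two cases.
  We prove that a separable, infinite-dimensional real Banach space whose theory is stable and eliminates quantifiers is isometric to one of these $L^p$ spaces.
  We prove that the same holds for every reflexive Fra\"iss\'e space whose linear isometry group is amenable.
  As an application, we characterise the $L^p$ spaces among Fra\"iss\'e spaces by the weakly almost periodic functions on their affine isometry groups.
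\end{abstract}

\maketitle

\tableofcontents


\section*{Introduction}

A countable structure is \emph{homogeneous} if every isomorphism between finitely generated substructures extends to an automorphism.
For $\aleph_0$-categorical structures this amounts to quantifier elimination, and listing the homogeneous structures of a given kind is a classical programme in model theory.
In continuous logic, Banach spaces are among the first structures for which one would like such a list.

A Banach space $E$ is treated as a metric structure by way of its unit ball \cite{BBHU}.
We write $\Iso_0(E)$ for its group of linear isometries and $\Iso(E)$ for its group of affine isometries.
Ben Yaacov and Tsankov \cite{BT} showed that the unit ball is $\aleph_0$-categorical exactly when the metric space $E$ is locally $\aleph_0$-categorical, and that $\Iso(E)$ is then locally Roelcke precompact.
The examples they name are the Hilbert space, the spaces $L^p = L^p[0,1]$, and the Gurarij space.

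Most of these examples have a stronger property.
Following \cite{FLMT}, a separable, infinite-dimensional Banach space $E$ is \emph{Fra\"iss\'e} if for all $n$ and $\varepsilon > 0$ there is $\delta > 0$ such that every $(1+\delta)$-isomorphic embedding of an $n$-dimensional subspace of $E$ into $E$ is within $\varepsilon$ of the restriction of some $g \in \Iso_0(E)$.
Equivalently, $E$ is $\aleph_0$-categorical and eliminates quantifiers.
Following Krivine and Maurey \cite{KM}, a Banach space is \emph{stable} if
\begin{equation*}
  \lim_i \lim_j \nm{x_i + y_j} = \lim_j \lim_i \nm{x_i + y_j}
\end{equation*}
for all bounded sequences for which both sides exist.

The following collects results from \cite{FLMT,Lusky,Ran,KM,GM,GP,BH}.
\begin{fct*}
  Let $1 \leq p < \infty$.
  \begin{enumerate}
  \item The space $L^p$ is Fra\"iss\'e if and only if $p \notin \{4,6,8,\ldots\}$.
  \item The space $L^p$ is stable and $\Iso_0(L^p)$ is extremely amenable.
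  \item The Gurarij space is Fra\"iss\'e. It is neither stable nor reflexive.
  \end{enumerate}
\end{fct*}

Ferenczi, L\'opez-Abad, Mbombo and Todorcevic \cite{FLMT} asked whether these are the only Fra\"iss\'e spaces, and a positive answer is stated as a conjecture in \cite{FL}.
The difficulty is that homogeneity speaks only of norms on finite-dimensional spaces, and from this one has to produce an exponent and a measure space.
The classical characterisations of $L^p$, such as Bohnenblust's \cite{Bohnenblust}, start from a lattice structure.

\medskip

In this paper we prove the conjecture for stable spaces.
We need not even assume $\aleph_0$-categoricity, which comes out as a consequence (see Theorem~\ref{thm:Stable}).
\begin{thm*}
  Let $E$ be a separable, infinite-dimensional real Banach space.
  Then the following are equivalent:
  \begin{enumerate}
  \item The theory of $E$ is stable and eliminates quantifiers.
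  \item The space $E$ is a stable Fra\"iss\'e space.
  \item The space $E$ is isometric to $L^p$ for some $p \in [1,\infty) \setminus \{4,6,8,\ldots\}$.
  \end{enumerate}
\end{thm*}

For reflexive spaces, stability can be replaced with a condition on the isometry group (see Theorem~\ref{thm:Amenable}).
\begin{thm*}
  Let $E$ be a reflexive real Fra\"iss\'e space.
  Then $\Iso_0(E)$ is amenable if and only if $E$ is isometric to $L^p$ for some $p \in (1,\infty) \setminus \{4,6,8,\ldots\}$.
\end{thm*}

The first theorem can also be read off the locally Roelcke precompact group $\Iso(E)$ (see Corollary~\ref{cor:WAP}).
\begin{cor*}
  A real Fra\"iss\'e space $E$ is an $L^p$ space if and only if $\Iso(E)$ carries a non-constant, continuous, weakly almost periodic function that is bi-invariant under $\Iso_0(E)$.
\end{cor*}

We do not prove the full conjecture.
Our results show that a further Fra\"iss\'e space would have to be unstable, and either be non-reflexive or have a non-amenable isometry group.

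\medskip

The proofs have three steps.
First, the class $\cK$ of finite-dimensional spaces finitely representable in $E$ is closed under $\ell^p$-sums for some $p$.
Second, any two vectors that span a copy of $\ell^p_2$ behave, with respect to \emph{all} other vectors, like functions with disjoint supports.
Third, given $X \in \cK$, the $\ell^p$-average of all rotations of $X$ is a Euclidean space.
By homogeneity, this Euclidean space also sits in a copy of $L^p$.
The second step lets us compare its two decompositions, and this forces $X$ to embed in $L^p$.

The first step builds on the work of Krivine \cite{Krivine} and of Krivine and Maurey \cite{KM}.
In the third we use the description of $1$-complemented subspaces by the duality map, due to Calvert \cite{Calvert}.
The idea of approaching the conjecture through such subspaces, and through the envelope of a Hilbertian subspace, comes from Ferenczi and L\'opez-Abad \cite{FL}.


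\section{Banach spaces with quantifier elimination}
\label{sec:QE}

All Banach spaces are real, and embeddings are linear and isometric.
Two tuples of vectors are \emph{isometric} if corresponding linear combinations have the same norm.

Until the end of Section~\ref{sec:Embedding}, we fix a separable, infinite-dimensional Banach space $E$ whose theory $T$ eliminates quantifiers.
We let $\fE$ be a sufficiently saturated and strongly homogeneous model of $T$, and $\cK$ the class of finite-dimensional normed spaces that embed in $\fE$.
A \emph{$\cK$-space} is a Banach space all of whose finite-dimensional subspaces are in $\cK$.
By quantifier elimination, two tuples have the same type if and only if they are isometric.
The following are then standard consequences of compactness and of the L\"owenheim--Skolem theorem \cite{BBHU}.

\begin{fct}
  \label{fct:QE}
  \begin{enumerate}
  \item The class $\cK$ is closed under subspaces and Banach--Mazur limits, and any two of its members embed in a third.
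  \item Every linear isometry between separable subspaces of $\fE$ extends to an element of $\Iso_0(\fE)$.
  \item If $Y \subseteq \fE$ and $Z \supseteq Y$ is a separable $\cK$-space, then $Z$ embeds in $\fE$ over $Y$.
  \item The theory $T$ is stable if and only if $\fE$ is a stable Banach space.
  \item If $E$ is Fra\"iss\'e, then every separable $\cK$-space embeds in $E$, and the orbits of $\Iso_0(E)$ are dense in the spheres of $E$.
  \end{enumerate}
\end{fct}

We refer to (ii) and (iii) as \emph{homogeneity}.
By (v), a Fra\"iss\'e space $E$ is stable, or reflexive, if and only if $\fE$ is.

\begin{lem}
  \label{lem:Uniform}
  If $\fE$ is reflexive, then it is uniformly convex and uniformly smooth.
\end{lem}
\begin{proof}
  The unit sphere of a reflexive space contains an extreme point of the ball and a point of G\^ateaux differentiability of the norm.
  By homogeneity, every unit vector is both.
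  Thus all two-dimensional members of $\cK$ are strictly convex and smooth.
  They form a compact family, so this holds uniformly.
\end{proof}

\begin{dfn}
  A norm $\varphi$ on $\bR^2$ is \emph{absolute} if $\varphi(s,t) = \varphi(|s|,|t|)$ and $\varphi(1,0) = \varphi(0,1) = 1$.
  We write $X \oplus_\varphi Y$ for $X \times Y$ with the norm $\varphi(\nm{x},\nm{y})$.
  We say that $\cK$ is \emph{closed under $\varphi$-sums} if $X \oplus_\varphi Y \in \cK$ for all $X,Y \in \cK$, and that it \emph{admits sums} if this holds for some absolute norm $\varphi$.
\end{dfn}

When $\cK$ is closed under $\ell^p$-sums, with $p < \infty$, we use the following notation.

\begin{dfn}
  We let $F(x) = \nm{x}^p$.
  Subspaces $Y, Z \subseteq \fE$ are \emph{orthogonal}, written $Y \perp Z$, if $F(y+z) = F(y) + F(z)$ for all $y \in Y$ and $z \in Z$.
  Two vectors are orthogonal if their spans are.
  Non-zero vectors $a_1, \ldots, a_n$ form an \emph{$\ell^p$-family} if $F(\sum t_i a_i) = \sum |t_i|^p F(a_i)$ for all scalars $t_i$.
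  We let $\cK_p$ be the class of finite-dimensional subspaces of $L^p$.
\end{dfn}

In this situation, the Bochner space $L^p(\mu;Y)$ is a $\cK$-space whenever $Y$ is.
In particular, $\cK_p \subseteq \cK$.
Moreover, by homogeneity, every separable $\cK$-space has a copy in $\fE$ orthogonal to any given separable subspace.
Recall also that $\cK_p$ is closed under Banach--Mazur limits.


\section{Closure under $\ell^p$-sums}
\label{sec:Sums}

\begin{lem}
  \label{lem:Krivine}
  If $\cK$ admits sums, then it is closed under $\ell^p$-sums for some $p \in [1,\infty]$.
\end{lem}
\begin{proof}
  Let $\cK$ be closed under $\varphi$-sums.
  Define a norm on finitely supported sequences by $\nm{(s_1)}_V = |s_1|$ and
  \begin{equation*}
    \nm{(s_1,\ldots,s_n)}_V = \varphi\bigl( \nm{(s_1,\ldots,s_{n-1})}_V, s_n \bigr).
  \end{equation*}
  The unit vectors form a $1$-unconditional basis.
  If $X \in \cK$, then $X^n$, with the norm $\nm{(\nm{x_i})_i}_V$, is in $\cK$.

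  By Krivine's theorem \cite{Krivine}, there is $p \in [1,\infty]$ such that for every $\varepsilon > 0$, some two disjoint blocks $b_1, b_2$ of the basis are $(1+\varepsilon)$-equivalent to the basis of $\ell^p_2$.
  For $x,y \in X$, the norm of $b_1 \otimes x + b_2 \otimes y$ is that of $\nm{x} b_1 + \nm{y} b_2$ in $V$.
  Hence $X \oplus_p X \in \cK$, which is enough by Fact~\ref{fct:QE}(i).
\end{proof}

In the stable case, sums come from independent amalgamation.
To see that they do not depend on a choice of strong types, we use Szenthe's theorem, in the form proved by Hofmann and Kramer \cite{HK}.

\begin{fct}
  \label{fct:Szenthe}
  Let a compact group act continuously and transitively on a Hausdorff space $K$.
  If some non-empty open subset of $K$ is contractible in $K$, then $K$ is a closed manifold.
\end{fct}

\begin{prp}
  \label{prp:StableSums}
  If $T$ is stable, then $\cK$ admits sums.
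\end{prp}
\begin{proof}
  Let $A$ be the algebraic closure of $\emptyset$, imaginaries included.
  By stability \cite{BU}, types over $A$ are stationary, and their non-forking extensions are definable over $A$.
  Let $K$ be the space of types over $A$ of unit vectors.
  All unit vectors have the same type over $\emptyset$, so the compact group of elementary permutations of $A$ acts transitively on $K$.
  This type is not algebraic, since $E$ is infinite-dimensional.

  Fix a unit vector $b$.
  For $k \in K$, let $a_k$ realise $k$ and be independent from $b$ over $A$.
  Then $a_k \neq \pm b$.
  By definability, the type of $(a_k,b)$ over $A$ depends continuously on $k$.
  Therefore the map that sends $(k,t) \in K \times [0,1]$ to the type over $A$ of
  \begin{equation*}
    \frac{(1-t) a_k + t b}{\nm{(1-t) a_k + t b}}
  \end{equation*}
  is a homotopy from the identity of $K$ to a constant map.
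  By Fact~\ref{fct:Szenthe}, $K$ is a contractible closed manifold, so it is a point.

  By stationarity, all independent pairs $(a,b)$ of unit vectors now have the same type.
  Let $\varphi(s,t) = \nm{sa + tb}$.
  This norm is absolute, since $(-a,b)$ is also such a pair.
  Finally, independent copies of $X, Y \in \cK$ in $\fE$ span $X \oplus_\varphi Y$.
\end{proof}

In the amenable case, we only have a random amalgam whose law is invariant.
We obtain a deterministic one from a law of large numbers.

\begin{prp}
  \label{prp:AmenableSums}
  If $E$ is a reflexive Fra\"iss\'e space and $G = \Iso_0(E)$ is amenable, then $\cK$ admits sums.
\end{prp}
\begin{proof}
  For $g \in G$, let $N_g(x,y) = \nm{x + gy}$, and let $Z$ be the pointwise closure of these seminorms on $E \times E$.
  This is a compact metrisable space on which $G \times G$ acts continuously.
  Consider the closed invariant subset
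  \begin{equation*}
    Z_0 = \bigl\{ N \in Z : N(x,y) \geq \nm{x} \text{ for all } x, y \in E \bigr\}.
  \end{equation*}
  By the de Leeuw--Glicksberg theorem \cite{dLG}, the weak operator closure of $G$ contains a projection onto the space of vectors with precompact orbit.
  This space is zero by Fact~\ref{fct:QE}(v).
  So some net in $G$ tends weakly to $0$, and $Z_0 \neq \emptyset$.
  Let $\mu$ be an invariant probability measure on $Z_0$.
  Again by Fact~\ref{fct:QE}(v), the law of $N(x,y)$ under $\mu$ depends only on $\nm{x}$ and $\nm{y}$.

  Fix a unit vector $e \in E$, and let $N_1, N_2, \ldots$ be independent with law $\mu$.
  Given $n$ and $s,t \in [0,1]$, let $s_k = s$ for $k \leq n$ and $s_k = t$ for $k > n$, and define
  \begin{equation*}
    r_0 = 0, \qquad r_k = N_k(r_{k-1} e, s_k e), \qquad R_n(s,t) = r_{2n}.
  \end{equation*}
  Let $m_n(s,t) = \bE R_n(s,t)$ and $m_n = m_n(1,0) = m_n(0,1)$.
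  The increments $\Delta_k = r_k - r_{k-1}$ lie in $[0,1]$, and $r_k$ is a $1$-Lipschitz function of $r_{k-1}$.
  Resampling $N_k$ therefore changes $r_{2n}$ by at most the change in $\Delta_k$.
  By the Efron--Stein inequality,
  \begin{equation}
    \label{eq:Variance}
    \Var R_n(s,t) \leq \sum_k \bE \Delta_k^2 \leq \sum_k \bE \Delta_k = m_n(s,t).
  \end{equation}

  Next, $m_n \to \infty$.
  Indeed, $\cK$-spaces are strictly convex by Lemma~\ref{lem:Uniform}, so $N(re,e) > r$ for all $N \in Z_0$ and $r \geq 0$.
  The function $\delta(r) = \int N(re,e) \, d\mu(N) - r$ is thus continuous and strictly positive.
  For the chain with all $s_k = 1$ we have $m_n = \sum_{k<n} \bE \delta(r_k)$.
  If this were bounded, then $r_k$ would increase to an almost surely finite limit $r_\infty$, and the terms would tend to $\bE \delta(r_\infty) > 0$, which is absurd.

  Now let $D$ be a finite subset of the unit ball of $E$.
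  Choose independent, finitely valued random elements $g_1, \ldots, g_{2n}$ of $G$ one after the other, so that the law of $N_{g_k}$ is weak$^*$ close to $\mu$.
  Let
  \begin{equation*}
    U = g_1 + \cdots + g_n, \qquad V = g_{n+1} + \cdots + g_{2n}.
  \end{equation*}
  At each stage, the partial sums of $Ux + Vy$, for $x,y \in D$, take only finitely many values.
  We can therefore arrange that for all $x,y \in D$, the law of $\nm{Ux + Vy}$ is as close as we wish to that of $R_n(\nm{x},\nm{y})$.
  In particular, the triangle inequality gives $m_n(s,t) \leq 2 m_n$.

  Let $\varphi(s,t)$ be the limit of $m_n(s,t)/m_n$ along a fixed non-principal ultrafilter, and let $\varepsilon > 0$.
  By \eqref{eq:Variance} and Chebyshev's inequality, for a suitable large $n$ and with positive probability,
  \begin{equation*}
    \Bigl| \nm{Ux + Vy}/m_n - \varphi(\nm{x},\nm{y}) \Bigr| < \varepsilon \qquad \text{for all } x,y \in D.
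  \end{equation*}
  As $D$ and $\varepsilon$ are arbitrary, $\varphi$ extends to an absolute norm and $E \oplus_\varphi E$ is a $\cK$-space.
\end{proof}


\section{Additivity on orthogonal vectors}
\label{sec:Additivity}

In this section and the next, $\cK$ is closed under $\ell^p$-sums and $1 \leq p < \infty$.
Orthogonality of $a$ and $b$ is a condition on their span alone.
We show that it also governs their position in the ambient space.

\begin{prp}
  \label{prp:StableAdditive}
  Assume that $T$ is stable.
  If $a \perp b$, then for every $y \in \fE$,
  \begin{equation}
    \label{eq:Additive}
    F(y+a+b) + F(y) = F(y+a) + F(y+b).
  \end{equation}
\end{prp}
\begin{proof}
  Let $(\rho_j)$ be the Rademacher functions.
  Call $(u_j)$ a \emph{Rademacher sequence for $u \neq 0$} if $(u,u_1,u_2,\ldots)$ is isometric to $\nm{u} \cdot (1,\rho_1,\rho_2,\ldots)$ in $L^p$.
  We claim that in this case, for every $y \in \fE$,
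  \begin{equation}
    \label{eq:Rademacher}
    \lim_j F(y + u_j) = \tfrac12 \bigl( F(y+u) + F(y-u) \bigr).
  \end{equation}
  Call the right-hand side $\beta$.
  If the claim fails, then, passing to a subsequence, we may assume that $F(y+u_j) \to \alpha \neq \beta$.
  Let $Y$ be the closed span of $y$, $u$ and the $u_j$.
  Embed $L^p([0,1];Y)$ in $\fE$ over the space $Y$ of constant functions, and let $u'_j = \rho_j u$.
  Then $F(y + u'_j) = \beta$ for all $j$.

  The $u_j$ and the $u'_j$ together form a Rademacher sequence for $u$, so any two injective sequences taken from them are isometric.
  By homogeneity, there are $g_i \in \Iso_0(\fE)$ with $g_i u'_j = u_{i+j}$ for $j \leq i$ and $g_i u'_j = u'_j$ for $j > i$.
  Letting $y_i = g_i^{-1} y$, we get
  \begin{equation*}
    \lim_i \lim_j F(y_i + u'_j) = \beta \neq \alpha = \lim_j \lim_i F(y_i + u'_j).
  \end{equation*}
  This contradicts stability and proves \eqref{eq:Rademacher}.

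  Now let $a \perp b$ be non-zero.
  By homogeneity, there is a copy of $L^p(\Omega)$ in $\fE$, for a finite atomless measure space $\Omega$, in which $a$ and $b$ are the indicator functions of complementary sets.
  Choose independent symmetric signs $u_j$ on $\Omega$, independent of this partition.
  They form a Rademacher sequence for $a+b$.
  They also form one for $a-b$, as one sees by multiplying everything by the sign $a-b$.
  By \eqref{eq:Rademacher},
  \begin{equation*}
    F(y+a+b) + F(y-a-b) = F(y+a-b) + F(y-a+b).
  \end{equation*}
  Applying this to $a/2$, $b/2$ and $y + (a+b)/2$ gives \eqref{eq:Additive}.
\end{proof}

\begin{cor}
  \label{cor:Reflexive}
  If $T$ is stable and $p > 1$, then $\fE$ is reflexive.
\end{cor}
\begin{proof}
  Suppose not.
  Stable Banach spaces are weakly sequentially complete \cite{GL}, so by Rosenthal's theorem, $\fE$ contains an isomorphic copy of $\ell^1$.
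  By James's distortion theorem, $\ell^1_n \in \cK$ for all $n$, so $L^1$ is a $\cK$-space.
  Every two-dimensional normed space embeds in $L^1$, whence $\bR \oplus_1 \ell^p_2 \in \cK$.

  Let $y,a,b$ be the natural basis of a copy of this space in $\fE$.
  Applied to $ta \perp tb$, with $t > 0$, identity \eqref{eq:Additive} reads
  \begin{equation*}
    (1 + 2^{1/p} t)^p + 1 = 2 (1+t)^p.
  \end{equation*}
  Differentiating at $t = 0$ gives $2^{1/p} = 2$, a contradiction.
\end{proof}

Assume now that $\fE$ is reflexive.
By Lemma~\ref{lem:Uniform}, $p > 1$, and for $x \in \fE$ there is a unique functional $Jx$ with
\begin{equation*}
  \ip{x}{Jx} = F(x), \qquad \nm{Jx} = \nm{x}^{p-1}.
\end{equation*}
The \emph{duality map} $J \colon \fE \to \fE^*$ is the derivative of $F/p$.
It is an odd homeomorphism, positively homogeneous of degree $p-1$, and equivariant under $\Iso_0(\fE)$.
If $a \perp b$, then differentiating $F$ on their span gives
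\begin{equation}
  \label{eq:Pairing}
  \ip{b}{Ja} = 0, \qquad \ip{a}{J(a+b)} = F(a).
\end{equation}
The next result is an infinitesimal form of \eqref{eq:Additive}, for which stability is not needed.

\begin{prp}
  \label{prp:DualAdditive}
  Assume that $\fE$ is reflexive.
  If $a \perp b$, then $J(a+b) = Ja + Jb$.
\end{prp}
\begin{proof}
  By homogeneity, a linear relation among $Jx_1, \ldots, Jx_k$ remains true for every tuple isometric to a positive multiple of $(x_1,\ldots,x_k)$.
  Suppose that $Jc = \sum_i J a_i$.
  Let $(c', a'_1, \ldots, a'_n)$ be isometric to $\lambda (c,a_1,\ldots,a_n)$, where $\lambda > 0$, and suppose that the two tuples span orthogonal subspaces.
  Their sum and their difference are then isometric to $(1+\lambda^p)^{1/p} (c,a_1,\ldots,a_n)$.
  Therefore,
  \begin{equation}
    \label{eq:Transfer}
    J(c \pm c') = \sum_i J(a_i \pm a'_i).
  \end{equation}

  We first show that if $(a,b,a',b')$ is an $\ell^p$-family with $\nm{a} = \nm{b}$ and $\nm{a'} = \nm{b'}$, then
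  \begin{equation}
    \label{eq:Swap}
    J(a+a') + J(b+b') = J(a+b') + J(b+a').
  \end{equation}
  By homogeneity, it is enough to exhibit one such family with the given norms for which this holds.
  Start with $a \perp b$ and let $c = J^{-1}(Ja + Jb)$.
  An isometry that exchanges $a$ and $b$ fixes $c$, so $(a,b,c)$ and $(b,a,c)$ are isometric.
  Let $(a',b',c')$ be a copy of the appropriate multiple of $(a,b,c)$, whose span is orthogonal to that of $(a,b,c)$.
  Then $(b',a',c')$ is another such copy.
  By \eqref{eq:Transfer}, both sides of \eqref{eq:Swap} are equal to $J(c+c')$.

  For non-zero $x \perp y$, define
  \begin{equation*}
    S(x,y) = \tfrac12 \bigl( J(x+y) + J(x-y) \bigr).
  \end{equation*}
  Subtracting from \eqref{eq:Swap} the same identity with $-b$ in place of $b$, we obtain $S(b,a') = S(b,b')$.
  Any $\ell^p$-family $(b,a',b')$ can be completed by a suitable vector $a$, so this holds for all of them with $\nm{a'} = \nm{b'}$.
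  Now let $y$ and $y'$ have the same norm, and let each be orthogonal to $x$.
  Choosing $z$ of that norm and orthogonal to the span of $x,y,y'$, we get $S(x,y) = S(x,z) = S(x,y')$.

  We may therefore write $S_\lambda(x) = S(x,y)$, where $y \perp x$ is any vector with $\nm{y} = \lambda \nm{x}$.
  By homogeneity, there is a constant $t_\lambda$ with $\nm{S_\lambda(x)} = t_\lambda \nm{x}^{p-1}$ for all $x \neq 0$.
  By \eqref{eq:Pairing}, $\ip{x}{S_\lambda(x)} = F(x)$, so $t_\lambda \geq 1$.

  Let $a_1, \ldots, a_n$ be an $\ell^p$-family of unit vectors, with $n \geq 2$.
  Put $s = \sum a_i$, $c = J^{-1}(\sum J a_i)$ and $\lambda = (n-1)^{1/p}$.
  Changing the sign of $a_i$ from $+$ to $-$ in a sum $\sum \pm a_j$ subtracts $2 S_\lambda(a_i)$ from its image under $J$, whatever the other signs are.
  Changing all signs in turn, we find that $Js = \sum S_\lambda(a_i)$.
  On the other hand, $S_\lambda(c) = \sum S_\lambda(a_i)$ by \eqref{eq:Transfer}.
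  Thus $Js = S_\lambda(c)$, and
  \begin{equation*}
    \nm{s}^{p-1} = t_\lambda \nm{c}^{p-1} \geq \Bigl\lVert \sum J a_i \Bigr\rVert.
  \end{equation*}
  By \eqref{eq:Pairing}, $\ip{s}{\sum J a_i} = n = F(s)$.
  The uniqueness of $Js$ now gives $Js = \sum J a_i$.

  Finally, let $a \perp b$ be non-zero.
  If $F(a)/F(b)$ is rational, then by homogeneity, $a$ and $b$ are the sums of two complementary parts of an $\ell^p$-family of vectors of equal norm.
  The previous paragraph then gives $J(a+b) = Ja + Jb$.
  The general case follows by continuity.
\end{proof}


\section{Embedding into $L^p$}
\label{sec:Embedding}

Let $X = (\bR^n, \nm{\cdot}_X)$ be a member of $\cK$, and let $Y \supseteq X$ be a separable $\cK$-space.
Equip the orthogonal group $O(n)$ with its Haar measure, and fix a copy of
\begin{equation*}
  W = L^p\bigl( O(n); Y \bigr)
\end{equation*}
in $\fE$.
For $v \in \bR^n$, let $\hat v \in W$ be the function $\omega \mapsto \omega v$.
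The norm of $\hat v$ is invariant under rotations of $v$, so $H = \{\hat v : v \in \bR^n\}$ is a Euclidean space.

Let $\sigma$ be a rotation-invariant measure on the sphere $S^{n-1}$, normalised so that $\theta \mapsto v \cdot \theta$ has the same $L^p$-norm as $\hat v$.
By homogeneity, there is a copy
\begin{equation*}
  L \cong L^p(S^{n-1},\sigma)
\end{equation*}
in $\fE$ that contains $H$, and in which $\hat v$ is the function $\theta \mapsto v \cdot \theta$.

For $B \subseteq O(n)$ of positive measure, let $P_B$ be the operator of multiplication by the indicator function of $B$ on $W$, and let
\begin{equation*}
  F_B(v) = F(P_B \hat v) = \int_B \nm{\omega v}_X^p \, d\omega.
\end{equation*}
When $B$ shrinks to the identity, $F_B(v)/|B|$ tends to $\nm{v}_X^p$.
This gives the following criterion.

\begin{lem}
  \label{lem:Criterion}
  If $(\bR^n, F_B^{1/p}) \in \cK_p$ for every $B$, then $X \in \cK_p$. \qed
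\end{lem}

We treat the reflexive case first.
There, we can find an $L^p$ space between $H$ and $W$.

\begin{dfn}
  Assume that $\fE$ is reflexive.
  A closed subspace $Z \subseteq \fE$ is \emph{$J$-closed} if $J(Z)$ is a linear subspace of $\fE^*$.
\end{dfn}

\begin{lem}
  \label{lem:JClosed}
  Assume that $\fE$ is reflexive.
  \begin{enumerate}
  \item Every $J$-closed subspace is the range of a contractive projection.
  \item Intersections of $J$-closed subspaces are $J$-closed, and so are closures of increasing unions and sums of two orthogonal $J$-closed subspaces.
  \item Every separable subspace lies in a separable $J$-closed one.
  \item Lines are $J$-closed, and so is every isometric copy in $\fE$ of a separable $J$-closed subspace.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $Z$ be $J$-closed.
  Every functional on $Z$ is the restriction of a unique member of $J(Z)$, which has the same norm.
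  This defines a linear isometry $Z^* \to \fE^*$, whose adjoint is a contractive projection onto $Z$.
  This proves (i).

  A closed subspace is $J$-closed if and only if it is closed under the continuous operation $(x,y) \mapsto J^{-1}(Jx+Jy)$.
  This gives (iii) and the first two assertions of (ii).
  The third is a consequence of Proposition~\ref{prp:DualAdditive}.
  For (iv), use the fact that $J$ is odd and positively homogeneous, and Fact~\ref{fct:QE}(ii).
\end{proof}

We recall And\^o's theorem \cite{Ando}: for $1 < p < \infty$ and $\mu$ finite, the range of a contractive projection on $L^p(\mu)$ is isometric to a space $L^p(\nu)$.

\begin{thm}
  \label{thm:ReflexiveEmbedding}
  If $\fE$ is reflexive and $\cK$ is closed under $\ell^p$-sums, then $\cK = \cK_p$.
\end{thm}
\begin{proof}
  Let $X \in \cK$, and carry out the construction above with $Y$ a separable $J$-closed subspace of $\fE$.
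  Fix $B$ and let $P = P_B$.
  Since $PW \perp (1-P)W$, Proposition~\ref{prp:DualAdditive} and \eqref{eq:Pairing} give
  \begin{equation}
    \label{eq:Projection}
    \ip{Pg}{Jf} = \ip{Pg}{J(Pf)} \qquad \text{for all } f,g \in W.
  \end{equation}

  Assume first that $p = 2$.
  Applying Proposition~\ref{prp:DualAdditive} along an orthonormal basis of $H$, we see that $J$ is linear on $H$.
  By \eqref{eq:Projection}, the derivative of $F_B$ at $v$ in direction $w$ is $2\ip{P \hat w}{J \hat v}$, which is linear in $v$.
  So $F_B$ is a quadratic form, and Lemma~\ref{lem:Criterion} applies.

  Assume now that $p \neq 2$.
  The space $L$ is the closure of an increasing union of orthogonal sums of lines, and $W$ is the closure of an increasing union of orthogonal sums of copies of $Y$.
  By Lemma~\ref{lem:JClosed}, both are $J$-closed, and $L' = L \cap W$ is the range of a contractive projection on $L$.
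  By And\^o's theorem, $L'$ is an $L^p$ space, and $H \subseteq L' \subseteq W$.

  Let $f,g \in L'$ have disjoint supports, and put $\alpha = \ip{Pg}{Jf}$ and $\beta = \ip{Pf}{Jg}$.
  By \eqref{eq:Projection} and Proposition~\ref{prp:DualAdditive},
  \begin{align*}
    F(Pf + tPg)
    &= \ip{Pf + tPg}{J(f+tg)} \\
    &= F(Pf) + |t|^p F(Pg) + \alpha t + \beta |t|^{p-1} \sgn t.
  \end{align*}
  The left-hand side is differentiable at $t = 0$, and by \eqref{eq:Projection} its derivative is $p\alpha$.
  If $p < 2$, differentiability forces $\beta = 0$.
  Hence, for every $p \neq 2$, the right-hand side has derivative $\alpha$ at $0$, and $\alpha = 0$.
  By symmetry, $\beta = 0$ as well.

  Thus $Pf \perp Pg$.
  By induction, $P$ maps the span of finitely many disjointly supported members of $L'$ onto a copy of some $\ell^p_m$.
  Since simple functions are dense in $L'$, it follows that $PH \in \cK_p$.
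  We conclude by Lemma~\ref{lem:Criterion}.
\end{proof}

For $p = 1$ there is no duality map, and we use \eqref{eq:Additive} directly.

\begin{thm}
  \label{thm:OneEmbedding}
  If $T$ is stable and $\cK$ is closed under $\ell^1$-sums, then $\cK = \cK_1$.
\end{thm}
\begin{proof}
  Let $X \in \cK$, and carry out the construction above with $Y = X$.
  Let $\kappa(t,s) = |t-s| - |s|$.
  This extends continuously to $\bR \times [-\infty,\infty]$ by $\kappa(t,\pm\infty) = \mp t$.
  Let $\cC$ be the set of functions on $\bR^n$ of the form
  \begin{equation}
    \label{eq:Ridge}
    v \mapsto \ell(v) + \int_{S^{n-1} \times [-\infty,\infty]} \kappa(v \cdot \theta, s) \, d\nu(\theta,s),
  \end{equation}
  where $\ell$ is linear and $\nu$ is a positive measure of mass at most $\sigma(S^{n-1})$.
  By weak$^*$ compactness, $\cC$ is closed under pointwise limits.

  We claim that for every $y \in \fE$, the function $v \mapsto \nm{y + \hat v} - \nm{y}$ belongs to $\cC$.
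  Partition $S^{n-1}$ into finitely many Borel sets $A_i$ of small diameter, and choose $\theta_i \in A_i$.
  Let $e_i \in L$ be the indicator function of $A_i$.
  By Proposition~\ref{prp:StableAdditive} and induction,
  \begin{equation*}
    \Bigl\lVert y + \sum_i (v \cdot \theta_i) e_i \Bigr\rVert - \nm{y} = \sum_i \psi_i(v \cdot \theta_i),
    \qquad \text{where } \psi_i(t) = \nm{y + t e_i} - \nm{y}.
  \end{equation*}
  Each $\psi_i$ is convex and $\sigma(A_i)$-Lipschitz, and vanishes at $0$.
  It is thus the sum of a linear function and of $\int \kappa(t,s) \, d\nu_i(s)$, where $\nu_i = \psi_i''/2$ has mass at most $\sigma(A_i)$.
  So the displayed function is in $\cC$, and the claim follows by refining the partition.

  Now fix $B$ and $v_0 \neq 0$, and let $B'$ be the complement of $B$.
  Applied to $y = r P_{B'} \hat v_0$, with $r > 0$, the claim says that
  \begin{equation*}
    v \mapsto F_B(v) + F_{B'}(r v_0 + v) - F_{B'}(r v_0)
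  \end{equation*}
  is in $\cC$.
  The functions $F_B$ and $F_{B'}$ are convex and their sum is a Euclidean norm, so both are differentiable at $v_0$.
  As $r \to \infty$, the last two terms therefore converge to a linear function of $v$.
  Hence $F_B$ has a representation \eqref{eq:Ridge}.

  Finally, $F_B(v) = F_B(rv)/r$ for $r > 0$, and $\kappa(rt,s)/r \to |t|$ as $r \to \infty$ for finite $s$.
  By dominated convergence, $F_B(v)$ is the sum of a linear function and of $\int_{S^{n-1} \times \bR} |v \cdot \theta| \, d\nu$.
  The linear part vanishes, since $F_B$ is even.
  So $(\bR^n, F_B) \in \cK_1$, and Lemma~\ref{lem:Criterion} applies.
\end{proof}

It remains to exclude the even exponents.
That $L^p$ fails to be homogeneous for these is known \cite{Ran}.
We need the corresponding statement about $\cK_p$, for which we include a proof.

\begin{lem}
  \label{lem:Even}
  If $\cK = \cK_p$, then $p \notin \{4,6,8,\ldots\}$.
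\end{lem}
\begin{proof}
  Suppose that $p = 2k$ with $k \geq 2$, and let $m = k+1$.
  Let $\theta_1, \ldots, \theta_m$ be unit vectors in $\bR^2$ at consecutive angles $\pi/m$.
  Then $\sum_j (v \cdot \theta_j)^p$ is a constant multiple of $|v|^p$.
  So, for a suitable $c > 0$, the map $v \mapsto (c \, v \cdot \theta_j)_j$ embeds the Euclidean plane in $\ell^p_m$.
  Rotating the $\theta_j$ by $\pi/2m$ gives vectors $\theta'_j$ and a second embedding.
  By homogeneity, the two copies of $\ell^p_m$ can be amalgamated over the plane inside a member of $\cK$, and hence inside $L^p$.

  The basis vectors of the first copy have disjoint supports in $L^p$, as $p \neq 2$.
  For any $y \in L^p$, the polynomial $v \mapsto \nm{y+v}^p$ is therefore a sum of functions of the individual variables $v \cdot \theta_j$.
  It is annihilated by the product $D$ of the $m$ derivatives in the directions perpendicular to the $\theta_j$.
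  Taking for $y$ the first basis vector of the second copy, and then $0$, we find that $D$ annihilates
  \begin{equation*}
    (1 + c \, v \cdot \theta'_1)^p - (c \, v \cdot \theta'_1)^p.
  \end{equation*}
  This is impossible: it is a polynomial of degree $p - 1 \geq m$ in $v \cdot \theta'_1$, and $\theta'_1$ is parallel to no $\theta_j$.
\end{proof}


\section{The classification and its consequences}
\label{sec:Classification}

\begin{thm}
  \label{thm:Stable}
  Let $E$ be a separable, infinite-dimensional real Banach space.
  Then the following are equivalent:
  \begin{enumerate}
  \item The theory of $E$ is stable and eliminates quantifiers.
  \item The space $E$ is a stable Fra\"iss\'e space.
  \item The space $E$ is isometric to $L^p$ for some $p \in [1,\infty) \setminus \{4,6,8,\ldots\}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) $\Rightarrow$ (iii).
  By Proposition~\ref{prp:StableSums} and Lemma~\ref{lem:Krivine}, $\cK$ is closed under $\ell^p$-sums for some $p$.
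  Since $c_0$ is not stable, $p < \infty$.
  If $p = 1$, then $\cK = \cK_1$ by Theorem~\ref{thm:OneEmbedding}.
  If $p > 1$, then $\cK = \cK_p$ by Corollary~\ref{cor:Reflexive} and Theorem~\ref{thm:ReflexiveEmbedding}.

  By Lemma~\ref{lem:Even}, $p \notin \{4,6,8,\ldots\}$, so $L^p$ is Fra\"iss\'e \cite{FLMT}.
  The theories of $E$ and of $L^p$ both eliminate quantifiers, and their saturated models have the same finite-dimensional subspaces.
  By back-and-forth, the two theories coincide.
  As $L^p$ is $\aleph_0$-categorical, $E$ is isometric to it.

  (iii) $\Rightarrow$ (ii). By \cite{FLMT} and \cite{KM}.

  (ii) $\Rightarrow$ (i). By Fact~\ref{fct:QE}(iv) and (v).
\end{proof}

\begin{thm}
  \label{thm:Amenable}
  Let $E$ be a reflexive real Fra\"iss\'e space.
  Then the following are equivalent:
  \begin{enumerate}
  \item The space $E$ is isometric to $L^p$ for some $p \in (1,\infty) \setminus \{4,6,8,\ldots\}$.
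  \item The group $\Iso_0(E)$ is extremely amenable.
  \item The group $\Iso_0(E)$ is amenable.
  \item For some absolute norm $\varphi$, the space $E \oplus_\varphi E$ is finitely representable in $E$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The implication (i) $\Rightarrow$ (ii) is due to Gromov and Milman \cite{GM} for $p = 2$ and to Giordano and Pestov \cite{GP} for the other exponents.
  Clearly (ii) implies (iii), and (iii) implies (iv) by Proposition~\ref{prp:AmenableSums}.

  Assume (iv).
  By Lemma~\ref{lem:Krivine}, $\cK$ is closed under $\ell^p$-sums for some $p$, and $1 < p < \infty$ by Lemma~\ref{lem:Uniform}.
  By Theorem~\ref{thm:ReflexiveEmbedding}, $\cK = \cK_p$.
  We finish as in the proof of Theorem~\ref{thm:Stable}.
\end{proof}

\begin{rmk}
  Quantifier elimination cannot be weakened to $\aleph_0$-categoricity in Theorem~\ref{thm:Stable}.
  The Bochner spaces $L^p(L^q)$, for $1 \leq p,q < \infty$, are stable \cite{KM} and $\aleph_0$-categorical \cite{HR}.
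  On the other hand, stability passes to subspaces, so every Fra\"iss\'e subspace of $L^p(L^q)$ is isometric to some $L^r$.
\end{rmk}

We end with the affine isometry group.
By Grothendieck's criterion, a bounded continuous function $f$ on a topological group is weakly almost periodic if and only if the two iterated limits of $f(g_i h_j)$ agree whenever both exist.

\begin{cor}
  \label{cor:WAP}
  Let $E$ be a real Fra\"iss\'e space.
  Then the following are equivalent:
  \begin{enumerate}
  \item The space $E$ is isometric to $L^p$ for some $p \in [1,\infty)$.
  \item There is a non-constant, continuous, weakly almost periodic function on $\Iso(E)$ that is invariant under left and right translation by $\Iso_0(E)$.
  \end{enumerate}
\end{cor}
\begin{proof}
  (i) $\Rightarrow$ (ii).
  Let $f(g) = \exp(-\nm{g(0)})$, so that
  \begin{equation*}
    f(g_i h_j) = \exp\bigl( -\nm{h_j(0) - g_i^{-1}(0)} \bigr).
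  \end{equation*}
  After passing to subsequences, either both $(g_i^{-1}(0))_i$ and $(h_j(0))_j$ are bounded, or one of them tends to infinity and the other is bounded or tends to infinity.
  In the first case, the iterated limits agree by stability.
  In the second, both are zero.

  (ii) $\Rightarrow$ (i).
  By Fact~\ref{fct:QE}(v), such a function has the form $g \mapsto \psi(\nm{g(0)})$ for a continuous function $\psi$ on $[0,\infty)$.
  Suppose that $E$ is not stable, so that for some bounded sequences the iterated limits of $\nm{x_i + y_j}$ are two numbers $\alpha < \beta$.
  Applying Grothendieck's criterion to the translations by $\lambda x_i$ and $\lambda y_j$, we get $\psi(\lambda \alpha) = \psi(\lambda \beta)$ for all $\lambda > 0$.
  Then $\psi(t) = \psi\bigl( (\alpha/\beta)^k t \bigr) \to \psi(0)$ for every $t$, so $\psi$ is constant, a contradiction.
  Thus $E$ is stable, and Theorem~\ref{thm:Stable} applies.
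\end{proof}


\end{document}
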